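\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\X}{{\mathbf X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\bn}{\|b\|_\infty}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A short proof of the strong hydrodynamic limit for attractive particle systems on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bahadoran, Guiol, Ravishankar and Saada showed that finite-range attractive
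particle systems on $\Z$ with bounded occupation numbers have an almost sure
Euler hydrodynamic limit, whatever the initial profile. We give a short proof
of their theorem. A weighted count of discrepancies shows that coupled height
functions stay ordered on the macroscopic scale, after which only constant
profiles need to be studied. The proof uses no Riemann problem, large deviation
principle or approximation scheme, and macroscopic stability is proved rather
than quoted.
\end{abstract}

\section{Introduction}

On the Euler scale, the density of an asymmetric conservative particle system
on $\Z$ is expected to follow the entropy solution of a scalar conservation
law. Such a hydrodynamic limit is called \emph{weak} if it holds in
probability. It is called \emph{strong} if it holds for almost every
realization of the Poisson clocks that drive the system.

The first strong laws concerned the exclusion process with step initial data
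(\cite{rost,afs}) and the totally asymmetric $K$-exclusion process
(\cite{timo}). Weak laws for attractive systems were obtained in
\cite{av,rez1,bgrs1} when the invariant measures are product, and in
\cite{rez2,bgrs2} without this assumption. Bahadoran, Guiol, Ravishankar and
Saada \cite{bgrs3} then proved the strong law for finite-range systems of
misanthrope type with bounded occupation numbers and arbitrary initial profile.
Their proof has three parts. The Riemann problem is solved from every shifted
space-time origin, by large deviation bounds for empirical measures. General
data are reached by a scheme of Glimm's type. The errors of this scheme are
controlled by the \emph{macroscopic stability} theorem of Bramson and Mountford
\cite{bm}, whose proof follows labelled discrepancies through a system of
random windows (see also \cite{mrs}). The same method is used in the later
works we know of, from \cite{mrs} and the survey \cite{bgrs5} to the recent
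paper \cite{sss}.

A more direct method is available when the dynamics preserves the order of
height functions. One compares the system with affine profiles, and recognizes
the limit as the viscosity solution of a Hamilton--Jacobi equation. This is the
approach of Rezakhanlou \cite{rez2}, which covers nearest-neighbor
$K$-exclusion and is close in spirit to \cite{bs}. It was developed for growth
models in \cite{zha,ler}, with almost sure convergence in \cite{ler}. However,
longer jumps destroy the order of heights. The partial sums of $(1,0,0)$
dominate those of $(0,1,0)$, and this is no longer true once the first particle
has jumped by two sites.

In this paper we remove this obstacle by an elementary argument, and obtain the
theorem of \cite{bgrs3} by direct comparison. Let $D$ be the difference of two
coupled height functions, and let $m$ be its initial maximum. We follow the
\emph{total variation} of $((D-m)^+)^2$. A clock ring can change this quantity
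only if it spans two discrepancies of opposite signs, and it then adds at most
a constant. Each such encounter may lead to an annihilation, so that $n$
discrepancies produce $O(n)$ encounters on average. Hence $D$ exceeds $m$ by
$O(\sqrt n)$ at most, uniformly in time. On the Euler scale $n=O(N)$, and the
error is negligible. It remains to find the evolution of constant density
profiles, for which a variance bound and the ergodic theorem are enough.

This functional, and the resulting proof of macroscopic stability, appear to be
new. The functional is a weighted count of level crossings, reminiscent of the
lap number of parabolic equations (\cite{mat}). The annihilation of opposite
discrepancies goes back to Liggett \cite{lig76} and is also the mechanism
behind \cite{rez1,bm}. Our treatment of constant profiles simplifies the
analysis of averaged empirical measures in \cite{av} and
\cite[Lemma 3.3]{bgrs3}. We use no lemma proved in \cite{bgrs3} and no earlier
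hydrodynamic or stability theorem. Apart from textbook facts, we quote only the
two results without which the theorem cannot be stated: the existence of the
entropy solution, and the description of equilibria that defines the flux.

Section \ref{sec_results} presents the model and the theorem. The comparison
principle is proved in Section \ref{sec_comparison}, constant profiles are
treated in Section \ref{sec_constant}, and Section \ref{sec_cauchy} concludes.
The appendix proves the classical deterministic fact used to identify the limit.

\section{Notation and results}\label{sec_results}

Fix $K\in\N=\{1,2,\ldots\}$. Configurations are elements of the compact space
$\X=\{0,\ldots,K\}^\Z$, and a function on $\X$ is \emph{local} if it depends on
finitely many coordinates. We write $\tau_x\eta=\eta(x+\cdot)$ for the shift,
$\nu(f)$ for $\int f\,d\nu$, and $[x]$ for the integer part of $x$. The letters
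$C$ and $c$ stand for positive constants that depend only on the model.

\subsection{The system and its graphical construction}

The generator acts on local functions by
\[
Lf(\eta)=\sum_{x\neq y}p(y-x)\,b(\eta(x),\eta(y))\,[f(\eta^{x,y})-f(\eta)],
\]
where $\eta^{x,y}$ is obtained from $\eta$ by moving a particle from $x$ to
$y$. Here $p$ is a probability distribution on $\Z$ and
$b:\{0,\ldots,K\}^2\to\R^+$. The hypotheses are those of
\cite[Theorem 2.1]{bgrs3}:
\begin{itemize}
\item[(A1)] every integer is a sum of elements of the support of $p$;
\item[(A2)] there is $M\in\N$ such that $p(z)=0$ for $|z|>M$;
\item[(A3)] $b(0,\cdot)=b(\cdot,K)=0$ and $b(1,K-1)>0$;
\item[(A4)] $b(i,k)$ is nondecreasing in $i$ and nonincreasing in $k$.
\end{itemize}

Let $\omega$ be a Poisson process on $\R^+\times\Z\times\Z\times(0,1]$, defined
on $(\Omega,\Prob)$, with intensity
$\bn\,dt\otimes\mbox{(counting)}\otimes p\otimes da$. A point $(t,x,z,a)$ of
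$\omega$ with $z\neq0$ is called a \emph{ring} from $x$ to $x+z$, and these two
sites are its \emph{ends}. The ring moves a particle from $x$ to $x+z$ at time
$t$ if
\[
a\,\bn\leq b(\eta_{t^-}(x),\eta_{t^-}(x+z)),
\]
and otherwise has no effect. This is Harris' construction (\cite{har}) of the
Feller process with generator $L$. A probability measure $\nu$ is invariant for
this process if and only if $\nu(Lf)=0$ for every local $f$
(\cite[Chapter I]{lig}).

All processes below are driven by the same $\omega$. Their initial
configurations are defined on a separate space $(\Omega_0,\Prob_0)$, and
``almost surely'' refers to $\Prob_0\otimes\Prob$.

\subsection{Main result}

For $N\in\N$ and $\eta\in\X$, let
$\alpha^N(\eta)=N^{-1}\sum_{y\in\Z}\eta(y)\delta_{y/N}$.

\begin{theorem}[{\cite[Theorem 2.1]{bgrs3}}]\label{th_hydro}
Assume (A1)--(A4). Let $u_0:\R\to[0,K]$ be measurable, and let
$(\eta^N_0)_{N\in\N}$ be random configurations such that $\alpha^N(\eta^N_0)$
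converges vaguely to $u_0(x)dx$, $\Prob_0$-a.s. Let $u$ be the entropy solution
of
\begin{equation}\label{claw}
\dt u+\dx[G(u)]=0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $G$ is the flux defined by \eqref{flux} below. Then, almost surely, for
every $T>0$ and every continuous $\psi$ with compact support,
\begin{equation}\label{conclusion}
\lim_{N\to\infty}\ \sup_{t\leq T}\left|\int\psi\,d\alpha^N(\eta^N_{Nt})
-\int\psi(x)u(x,t)\,dx\right|=0.
\end{equation}
\end{theorem}

The \emph{entropy solution} is the unique $[0,K]$-valued weak solution of
\eqref{claw} in $C(\R^+;L^1_{\rm loc}(\R))$ that satisfies
\begin{equation}\label{kruzkov}
\iint\big(|u-\rho|\,\dt\varphi+q_\rho(u)\,\dx\varphi\big)\,dx\,dt\geq0,
\quad q_\rho(u):=\sgn(u-\rho)\,[G(u)-G(\rho)],
\end{equation}
for all $\rho\in[0,K]$ and all smooth $\varphi\geq0$ with compact support in
$\{t>0\}$. See \cite{kru}, and \cite[Theorem 2.1]{bgrs2} for a Lipschitz flux.

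\subsection{Monotonicity and invariant measures}

Assumption (A4) enters through the following standard observation.

\begin{lemma}\label{lem_ring}
Let $d=\eta-\xi$ be the difference of two configurations, and let $W$ be a
finite set containing both ends of a ring. The ring preserves $\sum_W d$ and
does not increase $\sum_W|d|$. In particular, if $d\geq0$ (resp.\ $d\leq0$) on
$W$ before the ring, the same is true afterwards.
\end{lemma}

\begin{proof}
Say the ring goes from $x$ to $y$. It changes $d$ only if exactly one of the
two configurations moves, and by symmetry we may assume that this is $\eta$.
Then $b(\eta(x),\eta(y))>b(\xi(x),\xi(y))$, so $d(x)>0$ or $d(y)<0$ by (A4).
The ring subtracts $1$ from $d(x)$ and adds $1$ to $d(y)$. Thus one of
$|d(x)|,|d(y)|$ decreases by $1$, while the other increases by at most $1$.
For the last claim, note that $\pm d\geq0$ on $W$ if and only if
$\sum_W|d|=\pm\sum_W d$.
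\end{proof}

In particular the system is \emph{attractive}: $\eta_0\leq\xi_0$ implies
$\eta_t\leq\xi_t$ for all $t$. Let $\mathcal I\cap\mathcal S$ be the compact
convex set of probability measures that are invariant under both the dynamics
and the shift. The flux is defined from its extreme points. Set
\begin{align*}
j(\eta)&=\sum_{x\leq0<y}\big[p(y-x)b(\eta(x),\eta(y))-p(x-y)b(\eta(y),\eta(x))\big],\\
A_m\eta&=\frac1{2m+1}\sum_{|x|\leq m}\eta(x).
\end{align*}

\begin{proposition}[{\cite[Proposition 3.1 and Lemma 4.1]{bgrs2}}]\label{prop_inv}
The extreme points of $\mathcal I\cap\mathcal S$ form a family
$(\nu^r)_{r\in\mathcal R}$, where $\mathcal R\subset[0,K]$ is closed and
contains $0$ and $K$. We have $A_m\eta\to r$, $\nu^r$-a.s. If $r\leq r'$, then
$\nu^r$ and $\nu^{r'}$ have a coupling carried by $\{\eta\leq\eta'\}$. The
function
\begin{equation}\label{flux}
G(r)=\nu^r(j)=\nu^r\Big[\sum_z z\,p(z)\,b(\eta(0),\eta(z))\Big],\qquad r\in\mathcal R,
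\end{equation}
extended to $[0,K]$ by linear interpolation, is Lipschitz continuous.
\end{proposition}

By Choquet's theorem, every element of $\mathcal I\cap\mathcal S$ is a mixture
of the measures $\nu^r$. We denote by $V$ the Lipschitz constant of $G$, and
fix once and for all a speed
\[
v>\max(V,\,6M\bn).
\]

\section{Almost sure comparison of height functions}\label{sec_comparison}

A \emph{height function} of a process $(\eta_t)$ is defined as follows. Choose
$h_0:\Z\to\Z$ with $h_0(x)-h_0(x-1)=\eta_0(x)$. Let $h_0(x)-h_t(x)$ be the
number of jumps from $(-\infty,x]$ to $(x,\infty)$ up to time $t$, minus the
number of jumps in the opposite direction. Then $h_t(x)-h_t(x-1)=\eta_t(x)$ at
all times. A ring with ends $y<y'$ can change the height only on $[y,y'-1]$.

Consider two sequences of processes $\eta^N$ and $\xi^N$, with heights $h^N$
and $g^N$ normalized by $h^N_0(0)=g^N_0(0)=0$. For $(x,t)\in\R\times\R^+$, set
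\[
H^N(x,t)=N^{-1}h^N_{Nt}([Nx]),\qquad \widetilde H^N(x,t)=N^{-1}g^N_{Nt}([Nx]).
\]
Note that $\dx H^N(\cdot,t)=\alpha^N(\eta^N_{Nt})$ in the sense of
distributions. We call \emph{admissible} a Lipschitz function $H$ on
$\R\times\R^+$ such that $0\leq\dx H\leq K$. The main result of this section
holds for arbitrary initial configurations.

\begin{proposition}\label{prop_comp}
The following statements hold almost surely.

(i) Every subsequence of $(H^N)$ has a further subsequence that converges
locally uniformly to an admissible function.

(ii) If $H^N\to H$ and $\widetilde H^N\to\widetilde H$ locally uniformly along
a common subsequence, then for all $x\in\R$ and $0\leq s<t$,
\begin{equation}\label{comparison}
(H-\widetilde H)(x,t)\leq\max_{|y-x|\leq v(t-s)}(H-\widetilde H)(y,s).
\end{equation}
\end{proposition}

\subsection{Lemmas}

The first lemma is our form of macroscopic stability. Its tail bound is weaker
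than the exponential one of \cite{bm}, but it is all we need.

\begin{lemma}\label{lem_stab}
Let $\eta_0,\xi_0$ be deterministic configurations with finitely many
particles. Let $h,g$ be height functions of the corresponding processes, and
set $D_t=h_t-g_t$. Then
\[
\Exp\Big[\Big(\sup_{t\geq0}\max_x D_t(x)-\max_x D_0(x)\Big)^4\Big]
\leq C\Big(\sum_x|\eta_0(x)-\xi_0(x)|\Big)^2.
\]
\end{lemma}

The second one is the usual finite propagation property.

\begin{lemma}\label{lem_prop}
Let $y\in\Z$, $s\geq0$ and $\ell>0$. Outside an event of $\Prob$-probability at
most $Ce^{-c\ell}$, any two processes that agree on $[y-v\ell,y+v\ell]$ at time
$s$ have the same height increments $h_r(y)-h_s(y)$ for all $r\in[s,s+\ell]$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop_comp}}

Fix rational numbers $x$ and $0\leq s<t$. Let $y_N=[Nx]$, and let $I_N$ be the
set of sites within distance $vN(t-s)$ of $y_N$. At time $Ns$, erase the
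particles of $\eta^N$ and $\xi^N$ outside $I_N$, without changing the heights
on $I_N$. Let these two finite systems evolve with $\omega$, and call their
heights $\hat h$ and $\hat g$. By Lemma \ref{lem_prop} and the Borel--Cantelli
lemma, almost surely for all large $N$,
\begin{equation}\label{truncation}
\hat h_r(y_N)=h^N_r(y_N),\qquad \hat g_r(y_N)=g^N_r(y_N),\qquad Ns\leq r\leq Nt.
\end{equation}

(i) The net current across a bond in a finite system is bounded by the number
of particles, which here is at most $K|I_N|$. So \eqref{truncation} gives
\[
\limsup_{N\to\infty}\sup_{s\leq r\leq t}|H^N(x,r)-H^N(x,s)|\leq2Kv(t-s),
\]
almost surely for all rational $x,s,t$. Moreover $H^N(0,0)=0$, and
$0\leq H^N(x',r)-H^N(x,r)\leq K(x'-x+1/N)$ for all $x\leq x'$ and all $r$. The
sequence is thus locally bounded and asymptotically equicontinuous, and (i)
follows by the Arzel\`a--Ascoli argument.

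(ii) At time $Ns$, the maximum of $\hat h-\hat g$ over $\Z$ exceeds its maximum
over $I_N$ by at most $K$. By Lemma \ref{lem_stab} and the Markov property at
time $Ns$,
\[
(\hat h-\hat g)_{Nt}(y_N)\leq\max_{I_N}\,(h^N-g^N)_{Ns}+K+X_N,
\qquad \Exp X_N^4=O(N^2).
\]
Since $\sum_N\Exp(X_N/N)^4<\infty$, we have $X_N/N\to0$ almost surely. Dividing
by $N$ and using \eqref{truncation}, we get \eqref{comparison} for rational
$x,s,t$, on an event that does not depend on the subsequence. The general case
follows by continuity. \qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem_stab}]
Write $d_t(x)=\eta_t(x)-\xi_t(x)=D_t(x)-D_t(x-1)$. By Lemma \ref{lem_ring}, the
number of discrepancies $n_t=\sum_x|d_t(x)|$ is nonincreasing. Call a ring with
ends $y<y'$ \emph{mixed} if, just before it, $d$ takes both a positive and a
negative value on $[y,y']$. Let $B$ be the total number of mixed rings.

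\medskip\noindent
{\em Step one: the overshoot is at most $C\sqrt B$.} Let $m=\max_xD_0(x)$ and
\[
F(r)=((r-m)^+)^2,\qquad \Phi_t=\sum_x\big|F(D_t(x))-F(D_t(x-1))\big|.
\]
Then $\Phi_0=0$. Also $\max_xF(D_t(x))\leq\Phi_t$, because $F(D_t(x))$ vanishes
for $x$ far to the left.

A ring with ends $y<y'$ affects only the terms of $\Phi$ with $x\in W:=[y,y']$,
and it changes neither $D(y-1)$ nor $D(y')$. If it is not mixed, then $D$ is
monotone on $[y-1,y']$ both before and after the ring, by Lemma \ref{lem_ring}.
The affected terms then add up to $|F(D(y'))-F(D(y-1))|$ in both cases, so
$\Phi$ does not change.

Now take an arbitrary ring, and let $A=K(M+1)$. Both before and after it,
$\sum_W|d|\leq A$, so $D$ stays within $A$ of $D(y-1)$ on $W$. As $F'$ is
$2$-Lipschitz, the mean value theorem gives
\[
\Big|\sum_{x\in W}\big|F(D(x))-F(D(x-1))\big|-F'(D(y-1))\sum_{x\in W}|d(x)|\Big|\leq2A^2.
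\]
The factor $F'(D(y-1))$ is nonnegative and unchanged, and $\sum_W|d|$ does not
increase. Hence $\Phi$ increases by at most $4A^2$. Altogether,
\begin{equation}\label{overshoot}
\Big(\sup_{t\geq0}\max_xD_t(x)-m\Big)^2\leq\sup_{t\geq0}\Phi_t\leq4A^2B.
\end{equation}

\medskip\noindent
{\em Step two: $\Exp B\leq Cn_0$.} Let $P_t$ be the set of pairs $(x,y)$ such
that $|x-y|\leq M$ and $d_t(x)>0>d_t(y)$. Mixed rings occur at rate at most
$C|P_t|$. We will show that
\begin{equation}\label{dissipation}
\Exp|P_t|\leq C\,\Exp(n_t-n_{t+1}).
\end{equation}
Since $\int_0^\infty(n_t-n_{t+1})\,dt\leq n_0$, this proves $\Exp B\leq Cn_0$.

By (A1), for $0<|x-y|\leq M$ we can choose a self-avoiding path
$\Gamma_{x,y}=(x_0,\ldots,x_k)$ from $x$ to $y$ with steps in the support of
$p$, whose shape depends only on $y-x$. A \emph{sweep} of this path is a
succession of rings from $x_0$ to $x_1$, from $x_1$ to $x_2$, and so on up to
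$x_k$, all with marks $a\leq b(1,K-1)/\bn$. By (A3) and (A4), each of these
rings moves a particle unless its departure site is empty or its arrival site
is full. So a sweep moves some particle, unless the configuration along the
path has the form
\[
(0,\ldots,0,i,K,\ldots,K).
\]
At most $Kk^2$ moves along the path are possible. Therefore $Kk^2$ sweeps bring
every configuration to this form. Any two configurations of this form are
ordered along the path.

Let $E_{x,y}$ be the event that the rings in $(t,t+1]$ with an end on
$\Gamma_{x,y}$ consist of exactly $Kk^2$ successive sweeps. It is independent
of the past at time $t$, and has probability at least $c$. If $(x,y)\in P_t$
and $E_{x,y}$ occurs, then
\[
\sum_{\Gamma_{x,y}}|d_{t+1}|=\Big|\sum_{\Gamma_{x,y}}d_{t+1}\Big|
=\Big|\sum_{\Gamma_{x,y}}d_t\Big|<\sum_{\Gamma_{x,y}}|d_t|,
\]
so one of the rings along $\Gamma_{x,y}$ lowers the number of discrepancies. A
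given ring lies on at most $C$ of the paths. Thus
$\sum_{(x,y)\in P_t}{\bf 1}_{E_{x,y}}\leq C(n_t-n_{t+1})$, and
\eqref{dissipation} follows by taking expectations.

\medskip\noindent
{\em Step three: conclusion.} Apply step two after the $k$-th mixed ring. By
the strong Markov property, $\Exp[(B-k){\bf 1}_{\{B\geq k\}}]\leq
Cn_0\,\Prob(B\geq k)$. Since $B^2=B+2\sum_{k\geq1}(B-k){\bf 1}_{\{B\geq k\}}$,
we obtain $\Exp B^2\leq(1+2Cn_0)\,Cn_0$. As $n_0$ is an integer, this and
\eqref{overshoot} prove the lemma.
\end{proof}

\begin{remark}
The orientation of $\Gamma_{x,y}$ played no role. It is therefore enough that,
for each $z\neq0$, either $z$ or $-z$ be a sum of elements of the support of
$p$. Proposition \ref{prop_inv} also holds under this condition (see
\cite[Section 2]{bgrs5}), so the proof covers totally asymmetric $K$-exclusion
as well.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem_prop}]
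We may assume that $\ell$ is large. Let $k=[v\ell/M]$. If the increments
differ, the two processes disagree at some site $x_0$ with $|x_0-y|\leq M$ at
some time in $(s,s+\ell]$. The first disagreement at $x_0$ is created by a
ring, and the processes already disagreed at its other end $x_1$. We can repeat
this argument as long as we stay in $[y-v\ell,y+v\ell]$. It produces sites
$x_0,\ldots,x_k$ and $k$ rings at decreasing times in $(s,s+\ell]$, the $i$-th
of which has ends $x_{i-1}$ and $x_i$. Rings with a given end occur at rate at
most $2\bn$. The expected number of such chains is thus at most
\[
(2M+1)\frac{(2\bn\ell)^k}{k!}\leq(2M+1)\Big(\frac{2e\bn\ell}{k}\Big)^k\leq Ce^{-c\ell},
\]
because $v>6M\bn$ and $2e<6$.
\end{proof}

\section{Almost sure hydrodynamics for constant profiles}\label{sec_constant}

Fix $\rho\in[0,K]$. Let $\rho^-\leq\rho\leq\rho^+$ be the nearest points of
$\mathcal R$ on either side, so that $\rho^\pm=\rho$ if $\rho\in\mathcal R$.
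Choose $\theta\in[0,1]$ and $\kappa,w\in\R$ such that
\[
\rho=(1-\theta)\rho^-+\theta\rho^+,\qquad G(r)=\kappa+wr\quad\mbox{for }r\in[\rho^-,\rho^+].
\]
Let $\xi^-_0\leq\xi^+_0$ have laws $\nu^{\rho^-}$ and $\nu^{\rho^+}$.
Independently at each site, let $\xi_0(y)$ be $\xi_0^+(y)$ with probability
$\theta$ and $\xi^-_0(y)$ otherwise. We take $\xi^N=\xi$ for every $N$. Its
height is denoted by $g$, and its rescaled height by $\widetilde H^N$.

\begin{proposition}\label{prop_const}
Almost surely, $\widetilde H^N(x,t)\to\rho x-G(\rho)t$ locally uniformly.
\end{proposition}

Fix $t>0$ and $x\neq0$, and let $\Lambda_N$ be the set of sites in $(0,Nx]$ if
$x>0$, or in $(Nx,0]$ if $x<0$. Define the empirical measure
\[
\pi^N=\frac1{Nt|\Lambda_N|}\int_0^{Nt}\sum_{y\in\Lambda_N}\delta_{\tau_y\xi_s}\,ds.
\]

\begin{lemma}\label{lem_emp}
Almost surely,
\begin{equation}\label{current}
\pi^N(j)+\frac1{Nt|\Lambda_N|}\sum_{y\in\Lambda_N}[g_{Nt}(y)-g_0(y)]\longrightarrow0,
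\end{equation}
and every weak limit point of $(\pi^N)$ is a mixture of $\nu^{\rho^-}$ and
$\nu^{\rho^+}$.
\end{lemma}

We will use the two-parameter ergodic theorem (\cite{wie},
\cite[Chapter 6]{kre}). It states that, if $S,T$ are commuting
measure-preserving maps of a probability space and $\phi$ is bounded and
measurable, then $n^{-2}\sum_{0\leq i,k<n}\phi\circ S^iT^k$ converges almost
surely.

\begin{proof}[Proof of Lemma \ref{lem_emp}]
{\em Step one: martingales.} Let $X_s$ be either $\sum_{y\in\Lambda_N}g_s(y)$,
or $\sum_{y\in\Lambda_N}f(\tau_y\xi_s)$ with $f$ local. The jumps of $X$ are
bounded uniformly in $N$ and occur at total rate $O(N)$. Hence $X_{Nt}-X_0$,
minus its compensator, has second moment $O(N^2)$. After division by
$Nt|\Lambda_N|$ the second moment is $O(N^{-2})$, which is summable, so the
quotient tends to $0$ almost surely.

The normalized compensator is $-\pi^N(j)$ in the first case, which proves
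\eqref{current}. It is $\pi^N(Lf)$ in the second case, where
$X_{Nt}-X_0=O(N)$, so $\pi^N(Lf)\to0$. Local functions are spanned by a
countable family. Therefore, almost surely, every limit point $\pi$ is
invariant. It is also shift invariant, because of the spatial average. We can
thus write $\pi=\int\nu^r\gamma(dr)$ for a probability measure $\gamma$ on
$\mathcal R$.

\medskip\noindent
{\em Step two: support of $\gamma$.} Let
$f_m(\eta)=\dist(A_m\eta,[\rho^-,\rho^+])$. Attractiveness gives
$\xi^-_s\leq\xi_s\leq\xi^+_s$, so
\[
f_m(\tau_y\xi_s)\leq|A_m\tau_y\xi^-_s-\rho^-|+|A_m\tau_y\xi^+_s-\rho^+|.
\]
Each of the processes $\xi^\pm$ is stationary in space and time. Apply the
ergodic theorem to it, with $S$ the space shift by $\sgn x$ and $T$ the time
shift by $t/|x|$. We find that the average of the right-hand side over
$\Lambda_N\times[0,Nt]$ converges almost surely to a limit $Y_m$, with
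\[
\Exp Y_m=\nu^{\rho^-}\big(|A_m\eta-\rho^-|\big)+\nu^{\rho^+}\big(|A_m\eta-\rho^+|\big).
\]
This tends to $0$ by Proposition \ref{prop_inv}, so $\liminf_mY_m=0$ almost
surely by Fatou's lemma. Using Proposition \ref{prop_inv} again, we get for
every limit point $\pi$
\[
\int\dist(r,[\rho^-,\rho^+])\,\gamma(dr)=\lim_{m\to\infty}\pi(f_m)\leq\liminf_{m\to\infty}Y_m=0.
\]
Hence $\gamma$ is carried by $\mathcal R\cap[\rho^-,\rho^+]=\{\rho^-,\rho^+\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_const}]
By Birkhoff's theorem, the averages of $\xi^\pm_0$ over $[1,n]$ and over
$[-n,0]$ have the same limit as the symmetric ones, namely $\rho^\pm$. The
strong law for the independent choices defining $\xi_0$ then gives
$\widetilde H^N(x,0)\to\rho x$ almost surely.

We work on the event where this holds, together with Proposition
\ref{prop_comp}(i) for $\widetilde H^N$ and Lemma \ref{lem_emp} for all
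rational $t>0$ and $x\neq0$. Any mixture $\pi$ of $\nu^{\rho^-}$ and
$\nu^{\rho^+}$ satisfies $\pi(j)=\kappa+w\,\pi(\eta(0))$. Thus
\[
\pi^N(j)-w\,\pi^N(\eta(0))\longrightarrow\kappa.
\]
Suppose that $\widetilde H^N\to\widetilde H$ along a subsequence. By
\eqref{current} and the definition of heights, along this subsequence,
\[
tx\,\pi^N(j)\to-\int_0^t\!\!\int_0^x\dt\widetilde H,\qquad
tx\,\pi^N(\eta(0))\to\int_0^t\!\!\int_0^x\dx\widetilde H.
\]
So $\int_0^t\int_0^x(\dt\widetilde H+w\,\dx\widetilde H+\kappa)=0$ for all
rational $t$ and $x$, and the integrand vanishes almost everywhere. The
Lipschitz function $\widetilde H(x+wt,t)+\kappa t$ is then independent of $t$.
Hence $\widetilde H(x,t)=\rho(x-wt)-\kappa t=\rho x-G(\rho)t$, whatever the
subsequence.
\end{proof}

\section{The Cauchy problem}\label{sec_cauchy}

\subsection{A preliminary result}

Since $u$ is a bounded weak solution of \eqref{claw}, there is an admissible
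function $U$ with
\[
\dx U=u,\qquad \dt U=-G(u),\qquad U(0,0)=0.
\]
By continuity of $u$ in time, $\dx U(\cdot,t)=u(\cdot,t)$ for every $t\geq0$.
The function $U$ is determined by comparison with affine solutions.

\begin{proposition}\label{prop_pde}
$U$ is the only admissible function $H$ with $H(x,0)=\int_0^xu_0$ that has the
following property. For all $\rho\in[0,K]$, $x\in\R$ and $0\leq s<t$, the
function $H_\rho(x,t):=H(x,t)-\rho x+G(\rho)t$ satisfies
\begin{equation}\label{cone}
\min_{|y-x|\leq v(t-s)}H_\rho(y,s)\leq H_\rho(x,t)\leq\max_{|y-x|\leq v(t-s)}H_\rho(y,s).
\end{equation}
\end{proposition}

This is a form of two classical facts: the uniqueness of viscosity solutions of
$\dt H+G(\dx H)=0$ (\cite{cl,cel}), and their correspondence with entropy
solutions in one dimension (see \cite{kr}). Appendix \ref{app_pde} gives a
proof under our exact hypotheses.

\subsection{Proof of Theorem \ref{th_hydro}}

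Enlarge $\Omega_0$ by an independent factor that carries the configuration
$\xi_0$ of Section \ref{sec_constant} for each rational $\rho\in[0,K]$. We work
on an event of probability one on which the initial profile converges and, for
each such $\rho$, Proposition \ref{prop_const} holds and Proposition
\ref{prop_comp} holds for both pairs $(\eta^N,\xi)$ and $(\xi,\eta^N)$.

Let $H$ be a subsequential limit of $(H^N)$. It is admissible. Since
$u_0(x)dx$ has no atoms, vague convergence at time $0$ gives
$H(x,0)=\int_0^xu_0$. By \eqref{comparison} and Proposition \ref{prop_const},
$H$ satisfies \eqref{cone} for rational $\rho$, and hence for all $\rho$ by
continuity. Proposition \ref{prop_pde} gives $H=U$. Therefore the whole
sequence $H^N$ converges locally uniformly to $U$. This statement does not
involve the auxiliary configurations, so by Fubini's theorem it holds almost
surely on the original space.

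For $\psi\in C^1$ with compact support,
\[
\int\psi\,d\alpha^N(\eta^N_{Nt})-\int\psi(x)u(x,t)\,dx=-\int\psi'(x)\,(H^N-U)(x,t)\,dx,
\]
which tends to $0$ uniformly for $t\leq T$. Finally, $\alpha^N(\eta)$ gives
mass at most $K(|I|+1/N)$ to any interval $I$. So \eqref{conclusion} extends to
all continuous $\psi$ with compact support by uniform approximation. \qed

\appendix
\section{Proof of Proposition \ref{prop_pde}}\label{app_pde}

{\em Step one: $U$ satisfies \eqref{cone}.} Fix $\rho,x,s,t$. Let $\mathcal T$
be the triangle of points $(y,r)$ such that $r\geq s$ and
$\chi(y,r):=v(t-r)-|y-x|\geq0$. Take $m$ larger than the maximum of $U_\rho$ on
the base $\{r=s\}$ of $\mathcal T$, and set $Z=(U_\rho-m)^+$. From
$\dx U_\rho=u-\rho$ and $\dt U_\rho=G(\rho)-G(u)$ we get
\[
|u-\rho|\,\dt Z+q_\rho(u)\,\dx Z=0\quad\mbox{a.e.}
\]
The function $\varphi=Z\chi{\bf 1}_{\mathcal T}$ is nonnegative and Lipschitz,
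with compact support in $\{r>s\}$. By mollification it may be used in
\eqref{kruzkov}. Since $|q_\rho(u)|\leq V|u-\rho|$, this yields
\[
0\leq\iint_{\mathcal T}Z\,\big(|u-\rho|\,\dt\chi+q_\rho(u)\,\dx\chi\big)
\leq-(v-V)\iint_{\mathcal T}Z\,|u-\rho|.
\]
Thus $u=\rho$, and so $\nabla U_\rho=0$, almost everywhere on
$\mathcal T\cap\{Z>0\}$. It follows that $\nabla Z=0$ almost everywhere on
$\mathcal T$. Hence $Z\equiv0$ there, and $U_\rho(x,t)\leq m$. The lower bound
is obtained in the same way, with $Z=(m-U_\rho)^+$ and $m$ below the minimum on
the base.

\medskip\noindent
{\em Step two: viscosity inequalities.} Let $H$ be admissible and satisfy
\eqref{cone}. Suppose that $\phi$ is $C^1$ and that $H-\phi$ attains its
maximum over $\R\times[0,T]$ at $(x,t)$, with $t>0$. Then $\rho:=\dx\phi(x,t)$
lies in $[0,K]$, since $0\leq\dx H\leq K$. As $s\uparrow t$, uniformly for
$|y-x|\leq v(t-s)$,
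\[
H_\rho(y,s)-H_\rho(x,t)\leq-(t-s)\,[\dt\phi(x,t)+G(\rho)]+o(t-s).
\]
The upper bound in \eqref{cone} forces $\dt\phi+G(\dx\phi)\leq0$ at $(x,t)$.
Likewise, at a minimum, $\dx\phi\in[0,K]$ and $\dt\phi+G(\dx\phi)\geq0$.

\medskip\noindent
{\em Step three: uniqueness.} We double the variables as in \cite{cel}. Let
$H_1,H_2$ be admissible, satisfy \eqref{cone}, and agree at time $0$. Suppose
that $H_1>H_2$ at some point of $\R\times[0,T]$. On $(\R\times[0,T])^2$ define
\[
\Psi=H_1(x,t)-H_2(y,s)-\sigma\Big(t+\frac{\sqrt{1+x^2}}v\Big)-\frac{(x-y)^2+(t-s)^2}{2\eps}.
\]
Fix $\sigma>0$ so small that $\Psi$ takes a positive value $\delta$ at some
point with $(x,t)=(y,s)$. This value does not depend on $\eps$. If $\lambda$ is
a Lipschitz constant for $H_1$ and $H_2$, then
\begin{equation}\label{growth}
H_1(x,t)-H_2(y,s)\leq\lambda\,(t+s+|x-y|),
\end{equation}
so $\Psi$ attains its maximum at some $(x,t,y,s)$. Comparing with the value at
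$(x,t,x,t)$ gives $|x-y|+|t-s|=O(\eps)$. If $t$ or $s$ were $0$, then
\eqref{growth} would give $\delta\leq O(\eps)$. Hence $t,s>0$ for small $\eps$.
Step two, applied to $H_1$ at $(x,t)$ and to $H_2$ at $(y,s)$, now gives
\[
\sigma+\frac{t-s}\eps+G\Big(\frac{x-y}\eps+\frac{\sigma x}{v\sqrt{1+x^2}}\Big)
\leq0\leq\frac{t-s}\eps+G\Big(\frac{x-y}\eps\Big).
\]
Therefore $\sigma\leq V\sigma/v$, which contradicts $v>V$. So $H_1\leq H_2$,
and $H_1=H_2$ by symmetry. \qed

\end{document}
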